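\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\Wc}{\overrightarrow{\mathcal{W}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[A two-point proof for the Wasserstein correlation]{Characterising the Wasserstein correlation by matching two points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\pi$ be a coupling of two probability measures on a Polish space. Wiesel showed that its Wasserstein correlation coefficient lies in $[0,1]$, vanishes exactly under independence, and equals one exactly under functional dependence. We give a short proof which uses nothing from the theory of optimal transport plans. It rests on one explicit coupling: draw two points on each side and match them in the cheaper of the two possible ways. The same coupling shows quantitatively that a coefficient close to one forces nearly functional dependence.
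\end{abstract}

\maketitle

\section{Introduction}

Suppose that a pair $(X_1,X_2)$ has law $\pi$, and that we wish to express by one number how strongly $X_2$ depends on $X_1$. Following Chatterjee \cite{Cha}, it has become customary to ask that this number
\begin{quote}
\begin{enumerate}[(i)]
\item lies between $0$ and $1$,
\item is $0$ precisely when $X_1$ and $X_2$ are independent,
\item is $1$ precisely when $X_2$ is a measurable function of $X_1$.
\end{enumerate}
\end{quote}
For real-valued $X_2$ such coefficients were constructed in \cite{Tru,DSS,Cha,AC}, and a kernel approach for more general spaces is given in \cite{DGS}. Wiesel \cite{Wie} obtained all three properties on an arbitrary Polish space by averaging the Wasserstein distance between the conditional and the unconditional law of $X_2$. On the real line this idea goes back to Gini, see \cite{CR}. It has since been developed in \cite{NSM,BFPS,BFGPS,AF,AW}, and is surveyed in \cite{CL}.

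The substantial part of Wiesel's theorem is that the value $1$ forces functional dependence. His proof deduces this from the theorem that optimal plans have cyclically monotone support. In this article we replace that theorem by a direct computation. We write down one coupling, whose cost is the mean of the smaller of two matching costs, and read off both the bound in (i) and its equality case. The proof needs only elementary measure theory and the existence of a countable base.

\section{Notation and main results}\label{sec:main}

Let $\X$ be a Polish space and $d$ a metric inducing its topology. We write $\Prob(\X)$ for the Borel probability measures on $\X$, $f_\#\mu$ for the image of $\mu$ under a map $f$, and $\Pi(\mu,\nu)$ for the measures in $\Prob(\X^2)$ with marginals $\mu$ and $\nu$. Set
\begin{align*}
\W(\mu,\nu):=\inf_{\gamma\in\Pi(\mu,\nu)}\int d(y,z)\,\gamma(dy,dz),
\qquad
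D(\nu):=\int d(y,z)\,\nu(dy)\,\nu(dz).
\end{align*}
Each $\pi\in\Pi(\mu,\nu)$ disintegrates as $\pi(dx,dy)=\mu(dx)\,\pi_x(dy)$, with a Borel kernel $x\mapsto\pi_x$ which is unique up to $\mu$-null sets. Throughout we assume
$$0<D(\nu)<\infty.$$
This says that $\nu$ has a first moment and is not a Dirac mass, and it is what makes the following quotient meaningful.

\begin{definition}[\cite{Wie}]
The \emph{Wasserstein correlation coefficient} of $\pi\in\Pi(\mu,\nu)$ is
$$\Wc(\pi):=\frac{1}{D(\nu)}\int\W(\pi_x,\nu)\,\mu(dx).$$
\end{definition}

Our purpose is a simpler proof of the following result.

\begin{theorem}[{\cite[Theorem 2.2]{Wie}}]\label{thm:main}
Let $\pi\in\Pi(\mu,\nu)$. Then
\begin{enumerate}[(i)]
\item $0\le\Wc(\pi)\le1$;
\item $\Wc(\pi)=0$ if and only if $\pi=\mu\otimes\nu$;
\item $\Wc(\pi)=1$ if and only if $\pi=(\id,f)_\#\mu$ for a Borel function $f:\X\to\X$.
\end{enumerate}
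\end{theorem}

In \cite{Wie} the condition in (iii) is abbreviated to $\nu=f_\#\mu$. This has to be read as a statement about the coupling, since $\pi=\mu\otimes\mu$ satisfies it literally with $f=\id$. The form above implies $\nu=f_\#\mu$. It is the one proved in \cite{Wie} and quoted in later work \cite{CL,AW}.

Theorem \ref{thm:main} is accompanied in \cite{Wie} by a consistency result, phrased in terms of the adapted Wasserstein distance
$$\AW(\pi,\tilde\pi):=\inf_{\gamma\in\Pi(\mu,\tilde\mu)}\int\big[d(x,\tilde x)+\W(\pi_x,\tilde\pi_{\tilde x})\big]\,\gamma(dx,d\tilde x)$$
between $\pi\in\Pi(\mu,\nu)$ and $\tilde\pi\in\Pi(\tilde\mu,\tilde\nu)$. It follows from (i) and the triangle inequality. We include it for completeness and claim no novelty for its proof.

\begin{theorem}[{\cite[Theorems 2.3 and 4.1]{Wie}}]\label{thm:cons}
If $\AW(\pi,\tilde\pi)<D(\nu)/2$, then $\Wc(\tilde\pi)$ is well defined and
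$$\big|\Wc(\pi)-\Wc(\tilde\pi)\big|\le\frac{4}{D(\nu)}\,\AW(\pi,\tilde\pi).$$
Hence if $\AW(\pi,\hat\pi^N)\to0$ almost surely or in probability, then $\Wc(\hat\pi^N)\to\Wc(\pi)$ in the same sense.
\end{theorem}

Section \ref{sec:lit} compares our argument with earlier ones. Section \ref{sec:proof} contains the entire proof of Theorem \ref{thm:main} and can be read on its own. Section \ref{sec:quant} states a quantitative form of (iii), and Section \ref{sec:out} raises two questions. The proofs of the supplementary results are in the appendix.

\section{Discussion and literature review}\label{sec:lit}

The proof in \cite{Wie} bounds $\W(\pi_x,\nu)$ by the cost of the product $\pi_x\otimes\nu$. If $\Wc(\pi)=1$, this product is optimal for almost every $x$. Its support is then cyclically monotone, by a theorem whose usual proofs go through a local perturbation of the plan or through duality (see \cite{GM} and \cite[Theorem 5.10]{Vil}). One next checks that the support of $\pi_x$ lies in that of $\nu$ for almost every $x$. Two distinct points $y,y'$ in the former then give pairs $(y,y')$ and $(y',y)$ which violate monotonicity.

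There are other routes to the theorem. Nies, Staudt and Munk \cite{NSM} treat $\Wc$ as a limiting member of a family of coefficients which detect Lipschitz dependence. Borgonovo, Figalli, Plischke and Savar\'e \cite{BFPS} allow general costs and use a strict convexity property of the optimal cost on Dirac masses; see \cite{BFGPS} for an abstract version. For real-valued $X_2$, Ansari and Fuchs \cite{AF} use the explicit form of optimal couplings on the line together with a dependence order.

Our argument is closest to Wiesel's, and shares with it the observation that exchanging the partners in $(y,y')$ and $(y',y)$ lowers the cost. Two further ingredients are borrowed. Averaging optimal matchings of small random batches gives a coupling; this is the principle of minibatch optimal transport \cite{SSZM,FZ}, which we use with batches of size two. Two conditionally independent copies of $X_2$ given $X_1$ are a familiar device from \cite{AC,DGS}.

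What we add is to match such a conditionally independent pair against \emph{an independent copy of itself}. Because the exchange is made wherever it pays, no neighbourhoods or masses have to be chosen to build the coupling, and no optimality criterion is needed. Because both pairs have the same law, no supports have to be compared. The topology enters once, for a single measure which does not depend on $x$.

\section{Matching two points: proof of the main theorem}\label{sec:proof}

Fix $\pi\in\Pi(\mu,\nu)$ and put
$$\rho:=\int\pi_x\otimes\pi_x\,\mu(dx)\in\Pi(\nu,\nu).$$
Two pairs $u=(y,y')$ and $v=(z,z')$ can be matched in two ways, at average costs
\begin{align*}
a(u,v):=\frac{d(y,z)+d(y',z')}{2},\qquad b(u,v):=\frac{d(y,z')+d(y',z)}{2}.
\end{align*}
As both marginals of $\rho$ equal $\nu$, each of $a$ and $b$ has integral $D(\nu)$ under $\rho\otimes\rho$.

\begin{lemma}\label{lem:match}
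We have
\begin{align}\label{eq:key}
\int\W(\pi_x,\nu)\,\mu(dx)\le\int\min(a,b)\,d(\rho\otimes\rho)=D(\nu)-\int(b-a)^+\,d(\rho\otimes\rho).
\end{align}
\end{lemma}

\begin{proof}
Fix $x$, and let $U=(Y,Y')\sim\pi_x\otimes\pi_x$ and $V=(Z,Z')\sim\rho$ be independent. Set $(T,T'):=(Z,Z')$ if $a(U,V)\le b(U,V)$, and $(T,T'):=(Z',Z)$ otherwise. The measure
$$\tfrac12\Law(Y,T)+\tfrac12\Law(Y',T')$$
has first marginal $\pi_x$. Since $(T,T')$ is a reordering of $(Z,Z')$, its second marginal is $\frac12\Law(Z)+\frac12\Law(Z')=\nu$. Its cost is $\E[\min(a,b)(U,V)]$, which therefore bounds $\W(\pi_x,\nu)$. Integrating against $\mu(dx)$ turns the law of $U$ into $\rho$ and gives the inequality. The equality is $\min(a,b)=b-(b-a)^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) is immediate from \eqref{eq:key}.

(ii) We have $\W(\pi_x,\nu)=0$ if and only if $\pi_x=\nu$, because $\W$ vanishes on equal measures and dominates the difference of the integrals of any bounded $1$-Lipschitz function. Thus $\Wc(\pi)=0$ means that $\pi_x=\nu$ for $\mu$-a.e.\ $x$, that is, $\pi=\mu\otimes\nu$.

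(iii) Let $\Wc(\pi)=1$. By \eqref{eq:key} the open set $\{a<b\}$ is $\rho\otimes\rho$-null. If $u=(y,y')$ lies off the diagonal $\Delta\subseteq\X^2$, then
$$a(u,u)=0<d(y,y')=b(u,u).$$
So $u$ has an open neighbourhood $O$ with $O\times O\subseteq\{a<b\}$, and hence $\rho(O)^2=0$. Countably many such $O$ cover $\X^2\setminus\Delta$, so $\rho(\Delta)=1$.

In other words, the Borel set $G:=\{x:(\pi_x\otimes\pi_x)(\Delta)=1\}$ has full $\mu$-measure. For $x\in G$ we have $\int\pi_x(\{y\})\,\pi_x(dy)=1$, so $\pi_x$ is a Dirac mass $\delta_{f(x)}$. Let $f$ be constant off $G$. Then $f$ is Borel, since $G\cap f^{-1}(B)=\{x\in G:\pi_x(B)=1\}$ for Borel $B$, and $\pi=(\id,f)_\#\mu$.

Conversely let $\pi=(\id,f)_\#\mu$, so that $\pi_x=\delta_{f(x)}$ a.s.\ and $f_\#\mu=\nu$. A Dirac mass has only one coupling with $\nu$, whence
\[\int\W(\pi_x,\nu)\,\mu(dx)=\int d(f(x),z)\,\nu(dz)\,\mu(dx)=D(\nu).\qedhere\]
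\end{proof}

\begin{remark}
The proof of (i) and (iii) uses only that $d$ is continuous, symmetric, zero on $\Delta$ and positive elsewhere. It therefore applies word for word to the cost $d^p$, $p\ge1$, when $0<\int d(y,z)^p\,\nu(dy)\,\nu(dz)<\infty$. Part (ii) carries over because $\W\le\W_p$. This gives the theorem for the $p$-Wasserstein correlation of \cite{Wie} as well.
\end{remark}

\section{The case of nearly maximal correlation}\label{sec:quant}

Since \eqref{eq:key} holds for every $\pi$, it also controls couplings whose coefficient is merely close to one. For those, two draws from the same conditional law are likely to be close.

\begin{corollary}\label{cor:quant}
Let $\epsilon>0$, and let $C_1,\dots,C_m$ be disjoint Borel sets of diameter at most $\epsilon$ with $\nu(C_1\cup\dots\cup C_m)\ge1-\delta$. Then every $\pi\in\Pi(\mu,\nu)$ satisfies
$$\rho\big(\{(y,y'):d(y,y')\ge3\epsilon\}\big)\le2\delta+m\sqrt{\frac{D(\nu)\,(1-\Wc(\pi))}{\epsilon}}.$$
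\end{corollary}

By separability such sets exist for all $\epsilon,\delta>0$, and they depend on $\nu$ alone. Some dependence on the geometry of $\nu$ is unavoidable:

\begin{example}
Give $\X=\{1,\dots,2n\}$ the discrete metric and split it into $n$ blocks of two points. Let $\mu=\nu$ be uniform, and let $\pi_x$ be uniform on the block containing $x$. Then $\W(\pi_x,\nu)=1-1/n$ and $D(\nu)=1-1/(2n)$. So $\Wc(\pi)=1-1/(2n-1)$ tends to one, although $\rho(\{d=1\})=1/2$ for every $n$.
\end{example}

\section{Outlook}\label{sec:out}

We have not tried to optimise Corollary \ref{cor:quant}, and it would be interesting to know the sharp dependence on $m$. Lemma \ref{lem:match} also extends to batches of $k$ points matched by the best permutation. Two points suffice to identify the value one, and we leave open how much larger batches improve the quantitative bound.

\begin{thebibliography}{99}

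\bibitem{AF} J.~Ansari and S.~Fuchs. An ordering for the strength of functional dependence. arXiv:2511.06498, 2025.

\bibitem{AW} J.~Ansari and J.~Wiesel. Dependence measures via adapted optimal transport: stability and rates of convergence. arXiv:2606.07354, 2026.

\bibitem{AC} M.~Azadkia and S.~Chatterjee. A simple measure of conditional dependence. \emph{Ann. Statist.} 49, 2021.

\bibitem{BFGPS} E.~Borgonovo, A.~Figalli, P.~Ghosal, E.~Plischke and G.~Savar\'e. Convexity and measures of statistical association. \emph{J. R. Stat. Soc. Ser. B}, 2025.

\bibitem{BFPS} E.~Borgonovo, A.~Figalli, E.~Plischke and G.~Savar\'e. Global sensitivity analysis via optimal transport. \emph{Management Sci.} 71(5), 2025.

\bibitem{CL} M.~Catalano and H.~Lavenant. Measures of dependence based on Wasserstein distances. arXiv:2510.06034, 2025.

\bibitem{Cha} S.~Chatterjee. A new coefficient of correlation. \emph{J. Amer. Statist. Assoc.} 116, 2021.

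\bibitem{CR} D.~M.~Cifarelli and E.~Regazzini. On the centennial anniversary of Gini's theory of statistical relations. \emph{Metron} 75, 2017.

\bibitem{DGS} N.~Deb, P.~Ghosal and B.~Sen. Measuring association on topological spaces using kernels and geometric graphs. arXiv:2010.01768, 2020.

\bibitem{DSS} H.~Dette, K.~F.~Siburg and P.~A.~Stoimenov. A copula-based non-parametric measure of regression dependence. \emph{Scand. J. Stat.} 40, 2013.

\bibitem{FZ} K.~Fatras, Y.~Zine, S.~Majewski, R.~Flamary, R.~Gribonval and N.~Courty. Minibatch optimal transport distances; analysis and applications. arXiv:2101.01792, 2021.

\bibitem{GM} W.~Gangbo and R.~J.~McCann. The geometry of optimal transportation. \emph{Acta Math.} 177, 1996.

\bibitem{NSM} T.~G.~Nies, T.~Staudt and A.~Munk. Transport dependency: optimal transport based dependency measures. arXiv:2105.02073, 2021.

\bibitem{SSZM} M.~Sommerfeld, J.~Schrieber, Y.~Zemel and A.~Munk. Optimal transport: fast probabilistic approximation with exact solvers. arXiv:1802.05570, 2018.

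\bibitem{Tru} W.~Trutschnig. On a strong metric on the space of copulas and its induced dependence measure. \emph{J. Math. Anal. Appl.} 384, 2011.

\bibitem{Vil} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{Wie} J.~Wiesel. Measuring association with Wasserstein distances. \emph{Bernoulli} 28, 2022. arXiv:2102.00356.

\end{thebibliography}

\appendix
\section{Remaining proofs}

Nothing in this appendix is needed for Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:cons}]
We use the triangle inequality for $\W$ and its convexity \cite[Theorem 4.8]{Vil}: for probability kernels $\alpha_t,\beta_t$ and a probability measure $\theta$,
$$\W\Big(\int\alpha_t\,\theta(dt),\int\beta_t\,\theta(dt)\Big)\le\int\W(\alpha_t,\beta_t)\,\theta(dt).$$
Put $\eta:=\AW(\pi,\tilde\pi)$. Convexity, with $\theta$ ranging over $\Pi(\mu,\tilde\mu)$, gives $\W(\nu,\tilde\nu)\le\eta$. Integrating
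$$|d(y,z)-d(\tilde y,\tilde z)|\le d(y,\tilde y)+d(z,\tilde z)$$
against two independent copies of a coupling of $\nu$ and $\tilde\nu$, and optimising, yields $|D(\nu)-D(\tilde\nu)|\le2\eta$. In particular $0<D(\tilde\nu)<\infty$.

Let $I$ and $\tilde I$ be the numerators of $\Wc(\pi)$ and $\Wc(\tilde\pi)$. Integrating
$$|\W(\pi_x,\nu)-\W(\tilde\pi_{\tilde x},\tilde\nu)|\le\W(\pi_x,\tilde\pi_{\tilde x})+\W(\nu,\tilde\nu)$$
against a coupling of $\mu$ and $\tilde\mu$, and optimising, yields $|I-\tilde I|\le2\eta$. Since $0\le\Wc(\tilde\pi)\le1$, we obtain
\[D(\nu)\,\big|\Wc(\pi)-\Wc(\tilde\pi)\big|=\big|I-\tilde I+\Wc(\tilde\pi)\,\big(D(\tilde\nu)-D(\nu)\big)\big|\le4\eta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quant}]
Let $E_{ij}:=(C_i\times C_j)\cap\{d\ge3\epsilon\}$. If $u=(y,y')$ and $v=(z,z')$ both lie in $E_{ij}$, then $d(y,z)$ and $d(y',z')$ are at most $\epsilon$. By the triangle inequality $d(y,z')$ and $d(y',z)$ are at least $2\epsilon$. Hence $b-a\ge\epsilon$ on each of the disjoint sets $E_{ij}\times E_{ij}$. Now \eqref{eq:key} and the Cauchy--Schwarz inequality give
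$$D(\nu)\big(1-\Wc(\pi)\big)\ge\epsilon\sum_{i,j=1}^m\rho(E_{ij})^2\ge\frac{\epsilon}{m^2}\Big(\sum_{i,j=1}^m\rho(E_{ij})\Big)^2.$$
As both marginals of $\rho$ are $\nu$, we also have $\rho(\{d\ge3\epsilon\})\le2\delta+\sum_{i,j}\rho(E_{ij})$. The two estimates together prove the corollary.
\end{proof}

\end{document}
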